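\documentclass{elsart}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{frontmatter}

\title{The exact black hole barrier in UV self-complete gravity with regular black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this letter we derive the black hole barrier from the field equations, with
the probe described by a self-gravitating scalar wave packet. We consider
spherically symmetric theories whose regular black holes end in an extremal
configuration of radius $r_0$. The number of quanta that fit inside a sphere
without forming a horizon is shown to be bounded if the radius is at most $r_0$,
and unbounded otherwise. For the non-commutative Schwarzschild geometry we obtain
the optimal bound, which determines the barrier for every value of the minimal
length. At the value chosen by Spallucci and Ansoldi, their estimate
$0.891\,l_{\mathrm P}$ is exact for two or more quanta. A single quantum gets past
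it, but not below $0.80\,l_{\mathrm P}$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

How short a distance can be resolved is one of the oldest questions in quantum
gravity. Localizing an object takes energy, energy gravitates, and beyond some
point the object disappears behind its own horizon. Dvali and collaborators have
built on this observation the proposal that gravity is UV self-complete
\cite{DG,DFG}: a ``black hole barrier'' keeps every probe out of the
trans-Planckian regime. The barrier is usually placed where the Compton wavelength
$\hbar/M$ meets the Schwarzschild radius, at $l_{\mathrm P}=\sqrt{2\hbar G_N}$.
We set the speed of light to one.

A Schwarzschild black hole can evaporate to an arbitrarily small size, and so
pierce the barrier. Spallucci and Ansoldi \cite{SA} met this objection by using
the regular black holes generated by a Gaussian source of width $\sqrt\theta$
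\cite{NSS}. Their evaporation ends in a cold, extremal configuration of mass
$M_0$ and radius $r_0$. The requirement $r_0=\hbar/M_0$ selects
\begin{equation}
\sqrt{\theta_\ast}\simeq l_{\mathrm P}/3.393\ ,\qquad
L_\ast=r_0\simeq 0.891\,l_{\mathrm P}\ ,
\label{old}
\end{equation}
and $L_\ast$ was proposed as the new position of the barrier. Similar matchings
have since been used for a ``holographic'' metric \cite{NS}, for generalized
uncertainty principles \cite{IMN}, and for charged and spinning objects
\cite{CMMN}.

In these works the probe enters only through a Compton wavelength, possibly
deformed. This is an order of magnitude estimate from flat space, and it is
applied where it is least reliable. An extremal black hole has an infinitely long
throat, which has room for waves of arbitrarily low frequency. It is therefore
not evident that an almost extremal object limits the number of quanta it can
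hold. Nor does the matching locate the barrier when $\theta\neq\theta_\ast$.

Our aim is to replace the matching by a derivation. This requires field equations
that have the regular black holes as vacuum solutions and can be coupled to
matter. Such equations were introduced in \cite{ZK,KMT} and put in general form
in \cite{CR,BCR}. They also describe regular black holes in pure gravity
\cite{BCH,BoCR}. We couple them to a complex scalar field carrying $N$ quanta, and
call $L_N$ the smallest radius within which the field can be confined without
forming a horizon. The field is treated classically and normalized by its charge,
as in the theory of boson stars \cite{Kaup,RB}. It need not be static, and its
back-reaction is included exactly. Our results are the following.\\
i) For every theory in the class there is a finite number $\nu$ such that a sphere
of radius $r_0$ holds at most $\nu r_0M_0/\hbar$ quanta. Any larger sphere holds
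arbitrarily many. Hence $L_N=r_0$ exactly when $N\hbar>\nu r_0M_0$, with no tuning.\\
ii) For metrics linear in the mass, such as the Gaussian one, we find the optimal
relation between charge, mass and radius. It implies the Compton inequality
$MR\ge N\hbar/\nu$ for $R\le r_0$, with the best constant. No such inequality holds
for $R>r_0$.\\
iii) For the Gaussian metric $1.27<\nu<1.88$. At $\theta=\theta_\ast$ this gives
$L_N=L_\ast$ for all $N\ge2$, and $0.80\,l_{\mathrm P}<L_1<L_\ast$.\\
iv) The barrier is bounded from both sides for every $\theta$. The choice
(\ref{old}) is neither necessary for it nor the one that makes it largest.

The closest earlier results on matter in these theories concern static
configurations. They are the ``frozen'' boson stars found numerically in
\cite{MW}, whose exterior approaches the extremal metric, and the Buchdahl limits
for fluid stars \cite{BHMV,ACV}. The use of the lowest frequency of a cavity to
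limit its contents is familiar from the work of Schiffer and Bekenstein in flat
space \cite{SB}. Bounds on scalar charge have also been used to constrain the
formation of extremal Reissner--Nordstr\"om black holes \cite{Sch}.

\section{Self-gravitating probes}

Consider a family of metrics labelled by their mass,
\begin{equation}
ds^2=-F(r,M)\,dt^2+F(r,M)^{-1}dr^2+r^2d\Omega^2\ .
\label{vac}
\end{equation}
We assume that $F$ is continuous, with $F(r,0)=F(0,M)=1$, and that for $r>0$ it is
smooth with $\partial_MF<0$. The horizon curve $M_H(r)$ is defined by
$F(r,M_H)=0$. We assume that it attains its minimum $M_0$ only at $r_0$, that
$M_H''(r_0)>0$, and that $M_H'>0$ for $r>r_0$. The Gaussian, Bardeen, Hayward
\cite{Hay} and holographic metrics have these properties. On the rectangle
$0\le r\le r_0$, $0\le M\le M_0$ the function $F$ vanishes only at the corner
$(r_0,M_0)$. Near that corner it is comparable to $M_H(r)-M$. Thus there is a
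constant $b>0$ such that, on the whole rectangle,
\begin{equation}
F(r,M)\ge b\left[\,(1-M/M_0)+(1-r/r_0)^2\,\right]\ .
\label{corner}
\end{equation}

A general spherical metric has the form $q_{ab}dx^adx^b+r^2d\Omega^2$, with
$a,b=0,1$. Put $f=\nabla_ar\nabla^ar$, and define the mass function
$m=\mathcal M(r,f)$ by solving $f=F(r,m)$. The second-order field equations whose
vacuum solutions are (\ref{vac}) read \cite{CR,BCR}
\begin{equation}
\partial_f\mathcal M\,\left(\nabla_a\nabla_br-q_{ab}\Box r\right)
-\tfrac12\,\partial_r\mathcal M\;q_{ab}=2\pi r^2\,T_{ab}\ .
\label{field}
\end{equation}
For $F=1-2G_NM/r$ they are Einstein's equations. For the Gaussian metric they are
those of \cite{ZK}, with a Newton constant that is switched off below
$\sqrt\theta$. Subtracting from (\ref{field}) its trace times $q_{ab}$, and
contracting with $2\nabla^br$, we get
\begin{equation}
\nabla_am=4\pi r^2\left(T_{ab}-q_{ab}\,q^{cd}T_{cd}\right)\nabla^br\ .
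\label{balance}
\end{equation}
This energy balance is the only field equation we need.

The probe is a complex scalar $\Phi$ with Lagrangian $-|\nabla\Phi|^2-U(|\Phi|)$,
where $U\ge0$ is continuous and $U(0)=0$. It may have any number of components.
Any other matter obeying the dominant energy condition may be present. We look at
the probe on a spherically symmetric spacelike or null hypersurface $\Sigma$,
running from the centre to infinity. We require $m\ge0$ at the centre, so a
pre-existing lump (\ref{vac}) is allowed. The probe has \emph{radius} $R$ if
$\Phi=0$ outside the sphere of area $4\pi R^2$, and its mass is $M=m(R)$. It is
\emph{exposed} if $f>0$ on all of $\Sigma$, that is, if there is no horizon either
inside or around it. Its Noether charge $Q$ counts the quanta, $|Q|=N\hbar$. The
barrier $L_N$ is the infimum of the radii of exposed probes with $|Q|\ge N\hbar$.

For an exposed probe $r$ is a coordinate on $\Sigma$. Let $k$ and $l$ be the future
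and past directed radial null vectors with $k\cdot\nabla r=l\cdot\nabla r=1$. Then
$\nabla r=\frac f2(k+l)$ and $q^{cd}T_{cd}=fT_{kl}$, so that (\ref{balance}) gives
\[
k\cdot\nabla m=2\pi r^2f\,(T_{kk}-T_{kl})\ ,\qquad
l\cdot\nabla m=2\pi r^2f\,(T_{ll}-T_{kl})\ .
\]
For the scalar, $T_{kk}=2|\Phi_k|^2$, $T_{ll}=2|\Phi_l|^2$ and $T_{kl}=-2U/f$, where
$\Phi_k=k\cdot\nabla\Phi$ and $\Phi_l=l\cdot\nabla\Phi$. The other matter adds
non-negative terms to both equations. The tangent to $\Sigma$ is
$\partial_r=\zeta k+(1-\zeta)l$, with $0\le\zeta(r)\le1$. We introduce two real
functions
\[
\chi=\sqrt{4\pi}\,|\Phi|\ ,\qquad
p=\sqrt{4\pi}\;\mathrm{Im}\left[\bar\Phi\,(\zeta\Phi_k-(1-\zeta)\Phi_l)\right]/|\Phi|\ ,
\]
with $p=0$ where $\Phi=0$. Split $\Phi_k$ and $\Phi_l$ into their components along
$\Phi$ and $i\Phi$. The convexity of the square then gives
$4\pi[\zeta|\Phi_k|^2+(1-\zeta)|\Phi_l|^2]\ge\chi'^2+p^2$. Therefore, on any
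$\Sigma$,
\begin{equation}
m'\ge F(r,m)\,\varepsilon\ ,\qquad \varepsilon\equiv r^2(\chi'^2+p^2)\ ,\qquad
Q=2\int_0^Rr^2\chi\,p\,dr\ .
\label{reduced}
\end{equation}
In particular $m$ is non-decreasing. If $R\le r_0$, the condition $f(r_0)>0$ forces
$M<M_0$.

Conversely, any pair $(\chi,p)$ with $\chi(R)=0$ and $\int\varepsilon\,dr<\infty$
defines initial data for a free massless field. We take $\zeta=1/2$, a real
$\Phi=\chi/\sqrt{4\pi}$ and a purely imaginary time derivative. There is then no
energy flux, and the only constraint is
\begin{equation}
m'=F(r,m)\,\varepsilon\ ,\qquad m(0)=0\ .
\label{bare}
\end{equation}
By comparison of (\ref{reduced}) with (\ref{bare}), these data have the least mass
among probes with the same pair. Since $\partial_mF<0$ and $0<F\le1$, a change
$\delta\varepsilon$ alters the solution of (\ref{bare}) by at most
$\int|\delta\varepsilon|\,dr$. Hence every exposed pair can be approximated, in
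mass and charge, by smooth exposed pairs with compact support in $(0,R)$.

We can now bound the charge. Let $V(r)$ be a \emph{weight}, by which we mean a
continuous function on $[0,R]$, positive for $r<R$. We associate to it the
frequency
\begin{equation}
\omega[V]^2=\inf_{\chi(R)=0}\
\frac{\int_0^Rr^2\,V\chi'^2\,dr}{\int_0^Rr^2\,\chi^2/V\,dr}\ .
\label{omega}
\end{equation}
On the one hand,
\begin{equation}
\int_0^RV\varepsilon\,dr\ge\int_0^Rr^2\left(\frac{\omega^2\chi^2}{V}+Vp^2\right)dr
\ge\omega\,|Q|\ .
\label{step}
\end{equation}
On the other hand, (\ref{reduced}) gives $V\varepsilon\,dr\le(V/F)\,dm$. We replace
$V/F$ by its maximum over $r$ at fixed mass, and integrate. It follows that every
exposed probe with $R\le r_0$ satisfies, for every weight,
\begin{equation}
|Q|\le\frac1{\omega[V]}\int_0^Md\mu\ \max_{0\le r\le R}\ \frac{V(r)}{F(r,\mu)}\ .
\label{main}
\end{equation}
The right hand side involves only the vacuum metrics\footnote{Small tails have a
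small effect. If $\chi(R)\neq0$, we apply (\ref{step}) to $\chi-\chi(R)$ and the
Cauchy--Schwarz inequality to the remainder. The bound on the charge inside $R$
acquires the term $2\chi(R)\,(I\int_0^Rr^2dr/V)^{1/2}$, where $I$ is the integral
in (\ref{main}).}.

Two choices of weight will be useful. The first is $V=1$, for which
$\omega=\pi/R$. The second is $V=\sqrt{r_0^2-r^2}$. With $r=r_0\sin\xi$ and
$\psi=\chi\sin\xi$, the quotient in (\ref{omega}) becomes
$\int(\psi_\xi^2-\psi^2)\,d\xi/\int\psi^2d\xi$, where $\psi$ vanishes at both ends.
Thus
\begin{equation}
V=\sqrt{r_0^2-r^2}\ ,\qquad
\omega^2=\left(\frac{\pi}{\arcsin(R/r_0)}\right)^2-1\ .
\label{cap}
\end{equation}
For $R=r_0$ we have $\omega=\sqrt3$, and the lowest mode is $\chi\propto V$.

This second weight controls the throat. Put $t=1-r/r_0$ and $\delta=1-\mu/M_0$.
Then $V\le r_0\sqrt{2t}\le\sqrt2\,r_0(\delta+t^2)^{1/4}$, and (\ref{corner}) gives
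$V/F\le\sqrt2\,r_0\,b^{-1}\delta^{-3/4}$. This is integrable in $\mu$ up to the
extremal mass. Let $\mathcal Q(R)$ be the supremum of $|Q|$ over exposed probes of
radius $R$. We have shown that
\begin{equation}
\nu\equiv\frac{\mathcal Q(r_0)}{r_0M_0}\le\frac{4\sqrt2}{\sqrt3\,b}<\infty\ .
\label{nu}
\end{equation}
By rescaling (\ref{bare}), $\nu$ depends only on the shape of $F$ as a function of
$r/r_0$ and $M/M_0$.

The situation is different for any $R>r_0$, and for any potential $U$. Choose a
smooth $\chi\not\equiv0$ with compact support in $(r_0,R)$, so small that
$4\pi r^2U<M_H'$ on its support. Take $p=\kappa\chi$ with $\kappa$ constant. The
constraint is $m'=F\varepsilon+4\pi r^2U$, with $m=0$ at $r_0$. If $m$ reached
$M_H$ at some first radius, we would have $F=0$ there and hence $m'<M_H'$. This is
impossible for a function arriving from below. The probe is therefore exposed for
every $\kappa$, with $M<M_H(R)$, while $Q$ grows linearly with $\kappa$. Thus
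$\mathcal Q(R)=\infty$, and $L_N\le r_0$ for all $N$.

If $N\hbar>\mathcal Q(r_0)$, no exposed probe with $N$ quanta fits within $r_0$. If
$N\hbar<\mathcal Q(r_0)$, one does, and by the approximation property we may take
its support to lie strictly inside $r_0$. We conclude that
\begin{equation}
\begin{aligned}
L_N&=r_0\qquad\text{if}\quad N\hbar>\nu\,r_0M_0\ ,\\
L_N&<r_0\qquad\text{if}\quad N\hbar<\nu\,r_0M_0\ .
\end{aligned}
\label{barrier}
\end{equation}
The extremal radius is thus the exact barrier for all sufficiently large $N$,
which is also the regime where a classical description of the field is most
reliable.

\section{The optimal probe}

We now show that nothing is lost in (\ref{main}) when the metric is linear in the
mass,
\begin{equation}
F(r,m)=1-m\,g(r)\ ,
\label{linear}
\end{equation}
with $g$ increasing from $g(0)=0$ to $g(r_0)=1/M_0$. Fix $R\le r_0$ and
$0<M<M_0$. Let $\mathcal Q(R,M)$ be the supremum of $|Q|$ over exposed probes of
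radius $R$ and mass at most $M$. It suffices to consider the pairs (\ref{bare}).

First we prove that the supremum is attained. With
$u(r)=\int_0^rg\,\varepsilon\,dr$, Eq.~(\ref{bare}) integrates to
\[
(M-m(r))\,e^{u(r)}=M-\int_0^r\varepsilon\,(1-Mg)\,e^u\,dr\ .
\]
Hence $m(R)\le M$ is equivalent to $C\le M$, where
\begin{equation}
\begin{aligned}
C&\equiv\int_0^R\varepsilon\,(1-Mg)\,e^u\,dr\\
&=\left(\frac1{g(R)}-M\right)\left(e^{u(R)}-1\right)
+\int_0^R\left(e^u-1\right)\frac{g'}{g^2}\,dr\ .
\end{aligned}
\label{C}
\end{equation}
In that case $m\le M$ everywhere, and the probe is exposed. The integration by
parts produces no term at the origin, because $u\le g\int_0^r\varepsilon\,dr$.

The pairs form a Hilbert space with squared norm $\int\varepsilon\,dr$. The first
line of (\ref{C}) shows that $C$ increases with $\varepsilon$ and that the set
$C\le M$ is bounded. Each $u(r)$ is a non-negative quadratic form, so it is weakly
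lower semicontinuous. By the second line and Fatou's lemma, the set $C\le M$ is
weakly closed. Finally, $Q$ is weakly continuous by Rellich's theorem. So there is
a pair $(\chi_0,p_0)$ of maximal charge $Q_0>0$. Its mass equals $M$, since
otherwise we could increase its amplitude.

Next we use this pair to build a weight. From now on $m$, $u$ and $\varepsilon_0$
refer to the maximizer, and
\begin{equation}
V(r)=e^{u(r)}F(r,m(r))\ ,\qquad
\omega_0=\frac1{Q_0}\int_0^RV\varepsilon_0\,dr\ .
\label{Vopt}
\end{equation}
Linearizing (\ref{bare}) gives
$\delta m(R)=e^{-u(R)}\int V\,\delta\varepsilon\,dr$. We claim that
$\int V\varepsilon\,dr\ge\omega_0Q$ for every pair $(\chi,p)$. If this failed, we
could rescale the offending pair so that $Q>Q_0$ and
$\int V\varepsilon\,dr<\int V\varepsilon_0\,dr$. For $0<\tau<1$ define
\[
\tilde\chi^2=(1-\tau)\chi_0^2+\tau\chi^2\ ,\qquad
\tilde\chi\tilde p=(1-\tau)\chi_0p_0+\tau\chi p\ ,
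\]
with $\tilde p=0$ where $\tilde\chi=0$. This pair has charge
$(1-\tau)Q_0+\tau Q>Q_0$. The Cauchy--Schwarz inequality gives
$\tilde\varepsilon\le(1-\tau)\varepsilon_0+\tau\varepsilon$, as in the usual
convexity inequality for gradients \cite{LL}. For small $\tau$ its mass is
therefore less than $M$, which contradicts maximality. This proves the claim.
Applying it to $p=\omega_0\chi/V$, with $\chi$ arbitrary, we get
$\omega[V]\ge\omega_0$.

It remains to evaluate the integral in (\ref{main}). From (\ref{bare}) and
(\ref{Vopt}) we find $V'=-g'm\,e^u$, so that
\[
\frac{\partial}{\partial r}\ln\frac{V(r)}{F(r,\mu)}
=\frac{g'\,(\mu-m)}{(1-mg)(1-\mu g)}\ .
\]
Since $m(r)$ increases from $0$ to $M$, the maximum over $r$ is reached where
$m(r)=\mu$. The integral in (\ref{main}) thus equals
$\int(V/F)\,dm=\int V\varepsilon_0\,dr=\omega_0Q_0$. For this weight the right
hand side of (\ref{main}) is at most $Q_0$, so equality holds. We have obtained
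\begin{equation}
\mathcal Q(R,M)=\min_V\ \frac1{\omega[V]}\int_0^Md\mu\
\max_{0\le r\le R}\ \frac{V(r)}{1-\mu\,g(r)}\ .
\label{exact}
\end{equation}
This relation replaces the Compton hyperbola. Its limit for $M\to M_0$ is
$\mathcal Q(R)$, and therefore it determines $\nu$ and $L_N$. Equality in
(\ref{step}) means that $\chi_0$ is the lowest mode of (\ref{omega}) and that
$p_0=\omega_0\chi_0/V$. The best probe is thus the standing wave
$\chi_0e^{i\omega_0t}$ in its own metric, $-g_{tt}=e^{2u}f$. It is the ground state
of a massless boson star in a cavity.

Some simple consequences follow. The integrand in (\ref{exact}) increases with
$\mu$, so $\mathcal Q(R,M)/M$ is non-decreasing in $M$. Next, consider the dilation
\[
\chi\to\lambda^{-1/2}\chi(r/\lambda)\ ,\qquad p\to\lambda^{-3/2}p(r/\lambda)\ ,
\qquad 1<\lambda\le r_0/R\ .
\]
It transports the measure $\varepsilon\,dr$ and multiplies $Q$ by $\lambda$. It does
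not raise the mass, because $g$ is increasing. So $\mathcal Q(R,M)/R$ is
non-decreasing in $R$. Together these facts give, for every exposed probe with
$R\le r_0$,
\begin{equation}
MR\ge N\hbar/\nu\ .
\label{compton}
\end{equation}
By the definition (\ref{nu}), the constant cannot be improved.

In the opposite direction, the flat space mode $\chi\propto\sin(\pi r/R)/r$,
$p=\pi\chi/R$ has mass at most $\int\varepsilon\,dr=\pi Q/R$. Combining this with
(\ref{main}) for $V=1$, we find
\begin{equation}
\frac{RM}{\pi}\le\mathcal Q(R,M)\le\frac{R}{\pi g(R)}\,\ln\frac1{1-Mg(R)}\ .
\label{log}
\end{equation}
Eqs.~(\ref{compton}) and (\ref{log}) place the barrier, for every $N$ and every
size of the remnant, in the range
\begin{equation}
\min\left(r_0\,,\ \frac{N\hbar}{\nu M_0}\right)\le L_N\le
\min\left(r_0\,,\ \frac{\pi N\hbar}{M_0}\right)\ .
\label{range}
\end{equation}
When $r_0M_0\gg N\hbar$ we have $L_N\ll r_0$. The two sides of (\ref{log}) then
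agree to leading order, and $L_N\simeq\pi N\hbar/M_0$.

\section{Gaussian regular black hole}

The metric used in \cite{SA} has the form (\ref{linear}), with
\[
g(r)=\frac{4G_N}{\sqrt\pi\,r}\,\gamma\!\left(\frac32,\frac{r^2}{4\theta}\right)\ ,
\]
where $\gamma$ is the lower incomplete gamma function. Its extremal configuration
has $z_0\equiv r_0^2/4\theta\simeq2.284$. In terms of the values (\ref{old}),
\begin{equation}
r_0M_0=\hbar\,\theta/\theta_\ast\ ,\qquad r_0=L_\ast\sqrt{\theta/\theta_\ast}\ .
\label{scales}
\end{equation}
To estimate $\nu$ we use units $r_0=M_0=1$, and regard $g$ as a function of
$y=r^2$. Then $g=1$ and $g_y=0$ at $y=1$, and
\[
g\propto y\int_0^1s^2e^{-z_0ys^2}ds\ ,\qquad 2y\,g_y+g=y\,e^{z_0(1-y)}\ .
\]
Expand this entire function as $1-g=\sum_{n\ge2}h_n(1-y)^n$. Differentiating the
second relation gives $h_2=(z_0-1)/4$, which lies between $0.32$ and $1/3$. By the
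first relation, $h_n$ is a positive multiple of
$\int_0^1s^{2n}(n-z_0s^2)e^{-z_0s^2}ds$. This is positive for $n\ge3$, because
$z_0<3$. Finally $\sum h_n=1$, because $g(0)=0$. It follows that $g$ is increasing
on $[0,1]$, and that
\begin{equation}
\alpha\,(1-y)^2\le1-g\le(1-y)^2\left(1-\tfrac23\,y\right)\ ,\qquad\alpha=0.32\ .
\label{profile}
\end{equation}

For the upper bound we use the weight (\ref{cap}). It satisfies $V^2=1-y$ and
ranges from $v=\sqrt{1-R^2}$ to $1$. With $\sigma=1/\mu-1$, Eq.~(\ref{profile})
gives $F\ge\mu\,(\sigma+\alpha V^4)$. Then (\ref{main}) becomes
\[
\omega\,\mathcal Q(R)\le\int_0^\infty\frac{d\sigma}{1+\sigma}\
\max_{v\le V\le1}\ \frac{V}{\sigma+\alpha V^4}\ .
\]
The maximum is at $V^4=\sigma/3\alpha$ if this value is allowed, and at the nearer
end point otherwise. The three ranges of $\sigma$ give
\begin{equation}
\omega\,\mathcal Q(R)\le\frac{1}{1-\alpha}\ln\frac{1+3\alpha}{4\alpha}
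+3\int_v^1\!\frac{dV}{1+3\alpha V^4}
+\frac{v}{1-\alpha v^4}\ln\frac{4}{1+3\alpha v^4}\ .
\label{upper}
\end{equation}
We estimate the middle term with $1/(1+x)\le1-x+x^2-x^3/2$, valid for
$0\le x\le1$. For $R=1$ the three terms are at most $0.6266$, $2.6292$ and $0$,
while $\omega=\sqrt3$. For $R=0.9$ they are at most $0.6266$, $1.3304$ and $0.5964$,
while $\omega>2.621$. Therefore
\begin{equation}
\nu<1.88\ ,\qquad\mathcal Q(0.9\,r_0)<0.98\,r_0M_0\ .
\label{numbers}
\end{equation}

For the lower bound we take the lowest mode of the same weight,
$\chi=A\sqrt{1-y}$ and $p=\sqrt3\,A$. It has
\[
\varepsilon=A^2\,\frac{y\,(3-2y)}{1-y}\ ,\qquad Q=\frac{\sqrt3\,\pi}{8}\,A^2\ .
\]
We compare its mass function with $\bar m=y(2-y)$, for which $\bar m'=4r(1-y)$.
By (\ref{profile}),
\[
F(r,\bar m)\,\varepsilon\le A^2\,r(1-y)\cdot r(3-2r^2)\cdot
\left[1+y(2-y)\left(1-\tfrac23y\right)\right]\ .
\]
On $[0,1]$ we have $r(3-2r^2)\le\sqrt2$. The square bracket is largest at
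$y=(7-\sqrt{13})/6$, where it is less than $1.506$. For $A^2=15/8$ it follows that
$F(r,\bar m)\,\varepsilon\le\bar m'$, and hence $m\le\bar m<1$ for $r<1$. Now cut
the pair off at a radius $R<1$, and subtract the constant $\chi(R)$ from $\chi$.
This leaves $\varepsilon$ unchanged inside $R$, so the result is an exposed probe.
As $R\to1$ its charge tends to $15\sqrt3\,\pi/64>1.275$. Together with
(\ref{numbers}) this proves
\begin{equation}
1.27<\nu<1.88\ .
\label{window}
\end{equation}

We can now return to (\ref{old}). By (\ref{barrier}) and (\ref{scales}), the
barrier coincides with the extremal radius throughout the interval
$0<\theta<N\theta_\ast/\nu$, and lies below it for $\theta>N\theta_\ast/\nu$. The
matching condition $r_0M_0=\hbar$ is thus replaced by the threshold
$\nu r_0M_0=N\hbar$. For one quantum the extremal radius at threshold is
$L_\ast/\sqrt\nu$, between $0.64\,l_{\mathrm P}$ and $0.80\,l_{\mathrm P}$. At
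$\theta=\theta_\ast$ we have $r_0M_0=\hbar$, and (\ref{barrier}), (\ref{numbers})
and (\ref{window}) give
\begin{equation}
L_N=L_\ast\simeq0.891\,l_{\mathrm P}\quad(N\ge2)\ ,\qquad
0.80\,l_{\mathrm P}<L_1<L_\ast\ .
\label{final}
\end{equation}
The sphere of radius $L_\ast$ has room for one exposed quantum and not for two.

Other values of $\theta$ give a higher barrier. The series for $\gamma$ yields
$M_0\,g(r_0/2)<0.59$, so (\ref{log}) gives $\mathcal Q(r_0/2)<0.241\,r_0M_0$. For
$\theta=4.1\,\theta_\ast$ this is less than $\hbar$, and therefore
$L_1\ge r_0/2>0.90\,l_{\mathrm P}$. The gain is limited, however. The geometric
mean of the two upper bounds in (\ref{range}) is independent of $\theta$, and
gives $L_N\le\sqrt{\pi N}\,L_\ast<1.58\sqrt N\,l_{\mathrm P}$.

The same estimates apply to the holographic metric of \cite{NS}, which also has
$r_0M_0=\hbar$. In the units used above its profile is $g=2r/(1+r^2)$, so that
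\[
\frac{1-g}{(1-y)^2}=\frac1{(1+y)(1+r)^2}\ .
\]
This ratio lies between $1/8$ and $1/(1+4y)\le1-2y/3$. Thus (\ref{profile}) holds
with $\alpha=1/8$, and we obtain $1.27<\nu<2.3$. The minimal screen of \cite{NS}
is an exact barrier for three or more quanta, but a single quantum can be confined
inside it.

\section{Conclusions}

We end with some remarks on the meaning of these results and on their scope.

The extremal radius was introduced into the self-complete scenario as the end
point of evaporation. It turns out to have a second property, which does not refer
to the history of the probe: it is the radius at which the largest charge of an
exposed object jumps from a finite value to infinity. Outside $r_0$ the horizon
mass grows with the radius, and matter can follow the horizon curve while binding
energy cancels most of its mass. Inside $r_0$ the mass must stay below $M_0$. The
only way to gain binding energy without limit is then to go down the throat, and
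(\ref{nu}) shows that this adds only a finite amount of charge. This is in
qualitative agreement with the finite charge of the five-dimensional frozen stars
of \cite{MW}.

Our statements concern spherically symmetric scalar probes in the theories
(\ref{field}). They use only the constraints on one hypersurface. They are
therefore independent of questions about the later evolution, such as the
stability of the inner horizon or the smoothness of the centre \cite{CCV}. The
dominant energy condition excludes a negative Hawking flux across that
hypersurface. Moreover, a classical field normalized to one or two quanta is a
mean-field model, so (\ref{final}) is a statement about that model. Whether
fluctuations of the geometry preserve the distinction between one and two quanta
is left open, as is the effect of rotation.

\begin{thebibliography}{99}

\bibitem{DG} G.~Dvali and C.~Gomez, arXiv:1005.3497.

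\bibitem{DFG} G.~Dvali, S.~Folkerts and C.~Germani, Phys.\ Rev.\ D {\bf 84} (2011) 024039.

\bibitem{SA} E.~Spallucci and S.~Ansoldi, Phys.\ Lett.\ B {\bf 701} (2011) 471, arXiv:1101.2760.

\bibitem{NSS} P.~Nicolini, A.~Smailagic and E.~Spallucci, Phys.\ Lett.\ B {\bf 632} (2006) 547.

\bibitem{NS} P.~Nicolini and E.~Spallucci, arXiv:1210.0015.

\bibitem{IMN} M.~Isi, J.~Mureika and P.~Nicolini, arXiv:1310.8153.

\bibitem{CMMN} B.~Carr, H.~Mentzer, J.~Mureika and P.~Nicolini, arXiv:2006.04892.

\bibitem{ZK} J.~Ziprick and G.~Kunstatter, arXiv:1004.0525.

\bibitem{KMT} G.~Kunstatter, H.~Maeda and T.~Taves, Class.\ Quant.\ Grav.\ {\bf 33} (2016) 105005.

\bibitem{CR} R.~Carballo-Rubio, arXiv:2507.15920.

\bibitem{BCR} V.~Boyanov and R.~Carballo-Rubio, arXiv:2506.14875.

\bibitem{BCH} P.~Bueno, P.~A.~Cano and R.~A.~Hennigar, Phys.\ Lett.\ B {\bf 861} (2025) 139260.

\bibitem{BoCR} J.~Borissova and R.~Carballo-Rubio, arXiv:2602.16773.

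\bibitem{Kaup} D.~J.~Kaup, Phys.\ Rev.\ {\bf 172} (1968) 1331.

\bibitem{RB} R.~Ruffini and S.~Bonazzola, Phys.\ Rev.\ {\bf 187} (1969) 1767.

\bibitem{MW} T.-X.~Ma and Y.-Q.~Wang, arXiv:2406.08813.

\bibitem{BHMV} P.~Bueno, R.~A.~Hennigar, \'A.~J.~Murcia and A.~Vicente-Cano, arXiv:2512.19796.

\bibitem{ACV} J.~Arrechea, R.~Carballo-Rubio and M.~Visser, arXiv:2603.24269.

\bibitem{SB} M.~Schiffer and J.~D.~Bekenstein, Phys.\ Rev.\ D {\bf 39} (1989) 1109.

\bibitem{Sch} B.~Schneider, arXiv:2608.23355.

\bibitem{Hay} S.~A.~Hayward, Phys.\ Rev.\ Lett.\ {\bf 96} (2006) 031103.

\bibitem{LL} E.~H.~Lieb and M.~Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001, Chapter 7.

\bibitem{CCV} R.~Carballo-Rubio, C.~Coviello and V.~Vellucci, arXiv:2611.27367.

\end{thebibliography}

\end{document}
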